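\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\def\defin#1{\textbf{\emph{#1}}}
\newcommand{\Nmath}{\mathbb{N}}
\newcommand{\Zmath}{\mathbb{Z}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\ccost}{c\mathcal{C}}
\newcommand{\gcost}{\mathscr{C}}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\pmp}{p.m.p.\ }

\begin{document}

\title{A covering argument for the cost of non-standard limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
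\maketitle

\begin{abstract}
Carderi, Gaboriau and de la Salle proved that the combinatorial cost of a sequence of graphed measure preserving groupoids is the cost of its ultraproduct, provided that no mass is lost at infinity. We give a short proof, in the same generality, directly from the definition of the Loeb measure. It uses neither Gaboriau's lemma on Lipschitz classes nor any correction of approximately generating graphings. It also shows that, for an arbitrary sequence, the two invariants differ by at most the lost mass.
\end{abstract}

\tableofcontents

\section{Introduction}

An ultraproduct turns a sequence of finite graphs, or of probability measure preserving (p.m.p.) actions, into a single measured groupoid. One may then try to read the asymptotic invariants of the sequence on this limit. This note is about the theorem of Carderi, Gaboriau and de la Salle \cite{CGS} which achieves this for the cost.

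\bigskip

The \defin{cost} $\cost(\cg)$ of a \pmp groupoid is the infimum of the total measures $\cost(\Phi)$ of its generating graphings $\Phi$ (see \cite{Lev,Gab} for equivalence relations and \cite{AN} for non-free actions). For an action $a$ of a countable group $\Gamma$ we write $\cost(a)$ for the cost of the action groupoid. The infimum and the supremum of $\cost(a)$ over the essentially free \pmp actions on standard spaces are denoted by $\gcost_*(\Gamma)$ and $\gcost^*(\Gamma)$, and $\Gamma$ has \defin{fixed price} if they agree.

Elek's \defin{combinatorial cost} \cite{Elek} is the analogous quantity for a sequence of graphed groupoids $(\cg_n,\Phi_n)_n$. One may replace $\Phi_n$ by a cheaper graphing only if each of the two is expressed in terms of the other by words whose length is bounded independently of $n$. Its version along a non-principal ultrafilter $\ul$ is denoted by $\ccost_\ul$ (Definition~\ref{def:cc}). For actions, the theorem reads as follows.

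\begin{theo}[{\cite[Theorem 1.1]{CGS}; see Section~\ref{sec:actions}}]\label{th:actions}
Let $(a_n)_n$ be \pmp actions of a finitely generated group $\Gamma$, with ultraproduct $a_\ul$. Then
\[
\cost(a_\ul)=\ccost_\ul((a_n)_n)\geq\lim_\ul\cost(a_n)\geq\liminf_{n\to\infty}\cost(a_n)\geq\gcost_*(\Gamma).
\]
If $a_\ul$ is essentially free, then $\cost(a_\ul)\leq\gcost^*(\Gamma)$. If in addition $\Gamma$ has fixed price, all these numbers are therefore equal.
\end{theo}

The general form allows arbitrary groupoids, over arbitrary probability spaces, and graphings with infinitely many terms.

\begin{theo}[{\cite[Theorem 1.2]{CGS}; see Theorem~\ref{th:main}}]\label{th:groupoids}
Let $(\cg_n,\Phi_n)_n$ be graphed \pmp groupoids with ultraproduct $(\cg_\ul,\Phi_\ul)$, and assume that $\lim_\ul\cost(\Phi_n)=\cost(\Phi_\ul)<\infty$. Then
\[
\ccost_\ul((\cg_n,\Phi_n)_n)=\cost(\cg_\ul)\geq\lim_\ul\cost(\cg_n).
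\]
\end{theo}

The substantial inequality is $\ccost_\ul\leq\cost(\cg_\ul)$: a cheap graphing of the limit has to be brought back to the sequence, with uniform bounds on word lengths. In \cite{CGS} this takes three steps.\footnote{Statements in \cite{CGS} and \cite{AN} are numbered as in the arXiv versions.} The first is Gaboriau's lemma \cite[Proposition IV.35]{Gab} that the cost can be computed in a prescribed Lipschitz class, reproved for groupoids \cite[Lemma 3.6]{CGS}. The second extends it to infinite graphings \cite[Lemma 3.9, Remark 3.10]{CGS}. The third lifts Lipschitz equivalences from $\cg_\ul$ to $\cg_n$ \cite[Proposition 3.12]{CGS}. Ab\'ert and T\'oth \cite{AT} independently treated local-global convergent sequences of bounded degree. They also start from Gaboriau's lemma, and they transport the graphing by encoding it in a colouring. In both proofs the transported graphing generates only approximately, so that one has to estimate the defect and repair it.

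\bigskip

These steps can be dropped if one \emph{covers} the cheap graphing instead of approximating it. The proof then consists of two observations.
\begin{enumerate}
\item The Loeb measure is defined as an infimum over countable covers by ultraproduct sets, and a cover of a generating set is generating. Hence $\cost(\cg_\ul)$ is computed by ultraproducts of graphings which generate \emph{every} arrow of $\cg_\ul$ (Lemma~\ref{lem:cover}).
\item For such graphings the uniform bound is automatic: choose in each $\cg_n$ a worst arrow, and note that the limit of these arrows is generated (Lemma~\ref{lem:uniform}).
\end{enumerate}
The hypothesis of Theorem~\ref{th:groupoids} enters only when the tail of $\Phi_n$ is appended at the end. Without it we obtain
\[
\cost(\cg_\ul)\leq\ccost_\ul((\cg_n,\Phi_n)_n)\leq\cost(\cg_\ul)+\delta,
\]
where $\delta$ is the mass lost at infinity. Gaboriau's lemma becomes a consequence (Corollary~\ref{cor:gab}).

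\bigskip

The closest antecedent of this argument is a lemma of Ab\'ert and Nikolov \cite[Lemma 5]{AN}. For an action on a compact space, they enlarge a generating set to an open one and extract a finite part by compactness. What we add is that their scheme works in an ultraproduct, with ultraproduct sets in the role of compact open sets, and that it yields there exactly the uniformity in $n$ which defines the combinatorial cost. The choice of a worst arrow is the usual saturation argument; it also occurs in the proof of \cite[Corollary 2.35]{CGS}, which serves there for the opposite, easy, inequality. Our proof of that easy inequality is essentially the one of \cite{CGS}, and Section~\ref{sec:actions} uses a classical coding, as do \cite[Theorem 3.28]{CGS} and its precursor in \cite{Car}. The results of \cite{CGS} on $\ell^2$-Betti numbers are independent of the cost theorem and are not considered here.

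\section{Preliminaries}

This section recalls the definitions of \cite{CGS} which are needed to state the theorem. Probability spaces are not assumed to be standard.

\subsection{Groupoids and graphings}

A \defin{\pmp groupoid} over $(X,\mu)$ is a groupoid $\cg$ with unit space $X$, endowed with a $\sigma$-algebra and a measure $\tmu$. The product and the inverse are required to be measurable. Moreover, both for the source map $s$ and for the target map $t$, the space $(\cg,\tmu)$ is required to be isomorphic over $X$ to a measurable subset of $X\times\Nmath$, with the product of $\mu$ and the counting measure. The elements of $\cg$ are called \defin{arrows}.

A \defin{bisection} is a measurable set $\ph\subset\cg$ on which $s$ and $t$ are injective; it satisfies $\tmu(\ph)=\mu(s(\ph))=\mu(t(\ph))$. Bisections are stable under products and inverses, and countably many of them cover $\cg$. For a measurable $D\subset X$ we put $\ph|_D:=\ph\cap s^{-1}(D)$.

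A \defin{graphing} is a sequence $\Phi=(\ph^i)_{i\geq1}$ of bisections; finite graphings are completed by empty sets. Its cost is $\cost(\Phi):=\sum_i\tmu(\ph^i)$. Substituting the $\ph^i$ and their inverses in a formal word $w$ gives a bisection $w(\Phi)$, the empty word giving $X$. The \defin{ball} $B_\Phi(k)$ is the union of the finitely many $w(\Phi)$ where $w$ has length at most $k$ and involves only $\ph^1,\dots,\ph^k$. We set
\[
\ell_\Phi(g):=\inf\{k:g\in B_\Phi(k)\}\in\Nmath\cup\{\infty\}.
\]
The graphing $\Phi$ is \defin{generating} if $\ell_\Phi(g)<\infty$ for every $g\in\cg$, and $(\cg,\Phi)$ is then a \defin{graphed groupoid}. The cost $\cost(\cg)$ is the infimum of the costs of the generating graphings.

\begin{rema}[Null sets]\label{rem:null}
Suppose that $\Phi$ is generating and that $\ell_\Psi$ is finite almost everywhere on each $\ph^i$. Adding the null bisections $\ph^i\cap\{\ell_\Psi=\infty\}$ to $\Psi$ makes it generating, so $\cost(\cg)\leq\cost(\Psi)$. In particular one gets the same cost by requiring generation only almost everywhere.
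\end{rema}

\subsection{Ultraproducts}

Fix a non-principal ultrafilter $\ul$ on $\Nmath$. Limits along $\ul$ are taken in $[0,\infty]$. We write $[x_n]_\ul$ for the class of a sequence modulo equality for $\ul$-almost every $n$, and $[A_n]_\ul$ for the set of classes with $x_n\in A_n$ for $\ul$-almost every $n$.

The ultraproduct of probability spaces $(X_n,\mu_n)$ is $X_\ul:=[X_n]_\ul$ with the \defin{Loeb measure} $\mu_\ul$ (\cite{Loeb}, see \cite[Section 1.3]{Car}). This is the Carath\'eodory extension of $[D_n]_\ul\mapsto\lim_\ul\mu_n(D_n)$. Thus, by definition, every measurable $D\subset X_\ul$ satisfies
\begin{equation}\label{eq:loeb}
\mu_\ul(D)=\inf\Bigl\{\sum_{m\geq1}\lim_\ul\mu_n(D_n^m)\ :\ D_n^m\subset X_n\text{ measurable},\ D\subset\bigcup_{m\geq1}[D_n^m]_\ul\Bigr\}.
\end{equation}

Let $(\cg_n,\Phi_n)$ be graphed \pmp groupoids over $(X_n,\mu_n)$, with $\Phi_n=(\ph_n^i)_i$. Their \defin{ultraproduct} is the groupoid
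\[
\cg_\ul:=\bigcup_k\,[B_{\Phi_n}(k)]_\ul=\bigcup_w\,[w(\Phi_n)]_\ul
\]
over $X_\ul$, with termwise operations. A sequence of bisections $\psi_n\subset\cg_n$ is \defin{controlled} if there is $k$ such that $\psi_n\subset B_{\Phi_n}(k)$ for all $n$. The measured structure of $\cg_\ul$ is the one for which each such $[\psi_n]_\ul$ is a bisection, identified by $s$ with $[s(\psi_n)]_\ul\subset X_\ul$. Its measure is thus $\lim_\ul\tmu_n(\psi_n)$.

A sequence of graphings $\Psi_n=(\psi_n^j)_j$ is \defin{controlled} if $(\psi_n^j)_n$ is controlled for each $j$. It then defines a graphing $\Psi_\ul:=([\psi_n^j]_\ul)_j$ of $\cg_\ul$, and
\begin{equation}\label{eq:balls}
\cost(\Psi_\ul)=\sum_j\lim_\ul\tmu_n(\psi_n^j),\qquad B_{\Psi_\ul}(k)=[B_{\Psi_n}(k)]_\ul .
\end{equation}
The second identity holds because $[\,\cdot\,]_\ul$ commutes with products, inverses and finite unions. In particular $\Phi_\ul=(\ph_\ul^i)_i$ is a generating graphing of $\cg_\ul$.

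\section{Cost and combinatorial cost}

\subsection{Coarse equivalence}

\begin{defi}[{\cite[Section 3.2]{CGS}}]\label{def:cc}
Let $M=(M_i)_i$ be a sequence of natural numbers. Two graphings $\Phi$ and $\Psi$ of $\cg$ are \defin{$M$-coarsely equivalent}, written $\Phi\sim_M\Psi$, if
\[
\psi^i\subset B_\Phi(M_i)\quad\text{and}\quad\ph^i\subset B_\Psi(M_i)\qquad\text{up to null sets, for every }i.
\]
Put $\cost_M(\cg,\Phi):=\inf\{\cost(\Psi):\Psi\sim_M\Phi\}$. The \defin{$\ul$-combinatorial cost} is
\[
\ccost_\ul((\cg_n,\Phi_n)_n):=\inf_M\,\lim_\ul\cost_M(\cg_n,\Phi_n).
\]
\end{defi}

The \defin{lost mass} of the sequence $(\cg_n,\Phi_n)_n$ is
\[
\delta:=\lim_{k\to\infty}\delta_k,\qquad\text{where}\quad\delta_k:=\lim_\ul\sum_{i>k}\tmu_n(\ph_n^i).
\]
Splitting $\cost(\Phi_n)$ after its $k$-th term and letting $k\to\infty$ gives $\lim_\ul\cost(\Phi_n)=\cost(\Phi_\ul)+\delta$. So $\delta=0$ under the hypothesis of Theorem~\ref{th:groupoids}.

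\subsection{The cost of the limit}

Let $(\cg_n,\Phi_n)_n$ be any sequence of graphed \pmp groupoids.

\begin{lemm}[Covering]\label{lem:cover}
For every generating graphing $\Theta$ of $\cg_\ul$ and every $\eps>0$, there is a controlled sequence of graphings $(\Psi_n)_n$ such that $\Psi_\ul$ is generating and $\cost(\Psi_\ul)\leq\cost(\Theta)+\eps$.
\end{lemm}

\begin{proof}
After subdividing $\Theta=(\theta^i)_i$, which does not change its cost, each $\theta^i$ lies in some $[w_i(\Phi_n)]_\ul$. By \eqref{eq:loeb}, the set $s(\theta^i)$ is covered by sets $[D_n^{i,m}]_\ul$, $m\geq1$, of total measure at most $\tmu_\ul(\theta^i)+2^{-i}\eps$. Let $\Psi_n$ list the bisections $w_i(\Phi_n)|_{D_n^{i,m}}$, in an order independent of $n$. Then $\cost(\Psi_\ul)\leq\cost(\Theta)+\eps$. Every arrow of every $\theta^i$ belongs to a bisection of $\Psi_\ul$, so $\Psi_\ul$ is generating.
\end{proof}

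\begin{lemm}[Uniformity]\label{lem:uniform}
Let $(\Psi_n)_n$ be a controlled sequence of graphings such that $\Psi_\ul$ is generating. For every $k$ there is $L$ such that $B_{\Phi_n}(k)\subset B_{\Psi_n}(L)$ for $\ul$-almost every $n$.
\end{lemm}

\begin{proof}
Choose $g_n\in B_{\Phi_n}(k)$ at which the function $\min(\ell_{\Psi_n},n)$ is maximal. The arrow $[g_n]_\ul$ belongs to $\cg_\ul$, hence to some $B_{\Psi_\ul}(L)$. By \eqref{eq:balls}, we have $\ell_{\Psi_n}(g_n)\leq L<n$ for $\ul$-almost every $n$. For these $n$, maximality gives $\ell_{\Psi_n}\leq L$ on all of $B_{\Phi_n}(k)$.
\end{proof}

Theorem~\ref{th:groupoids} is the case $\delta=0$ of the following statement.

\begin{theo}\label{th:main}
Every sequence of graphed \pmp groupoids, with lost mass $\delta$, satisfies
\[
\max\Bigl(\cost(\cg_\ul),\ \lim_\ul\cost(\cg_n)\Bigr)\leq\ccost_\ul((\cg_n,\Phi_n)_n)\leq\cost(\cg_\ul)+\delta.
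\]
\end{theo}

\begin{rema}
The upper bound can be attained with $\delta>0$ (compare \cite[Remark 3.15]{CGS}). Let $\cg_n$ be the transitive equivalence relation on $\{1,\dots,n\}$, and for $i<n$ let $\ph_n^i$ be the single arrow from $i$ to $i+1$. Then $\cost(\cg_\ul)=0$, $\delta=1$ and $\cost(\cg_n)=1-1/n$.
\end{rema}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Upper bound.} Fix a generating graphing $\Theta$ of $\cg_\ul$, a real $\eps>0$ and an integer $k$. Take $(\Psi_n)_n$ from Lemma~\ref{lem:cover} and $L$ from Lemma~\ref{lem:uniform}, and put
\[
\Psi'_n:=(\psi_n^1,\dots,\psi_n^L,\ph_n^{k+1},\ph_n^{k+2},\dots).
\]
Since $(\Psi_n)_n$ is controlled, there is $R\geq\max(k,L)$ such that $\psi_n^1,\dots,\psi_n^L\subset B_{\Phi_n}(R)$ for all $n$. In the other direction, $\ph_n^1,\dots,\ph_n^k\subset B_{\Psi_n}(L)=B_{\Psi'_n}(L)$ for $\ul$-almost every $n$. The remaining terms of $\Phi_n$ and $\Psi'_n$ are the same, with indices shifted by $|L-k|\leq R$. Hence $\Psi'_n\sim_M\Phi_n$ for $\ul$-almost every $n$, where $M_i:=i+R$. Therefore
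\[
\ccost_\ul((\cg_n,\Phi_n)_n)\leq\lim_\ul\cost(\Psi'_n)\leq\cost(\Psi_\ul)+\delta_k\leq\cost(\Theta)+\eps+\delta_k,
\]
and it remains to take the infimum over $\Theta$, $\eps$ and $k$.

\medskip
\emph{Lower bound.} Fix $M$ with $c:=\lim_\ul\cost_M(\cg_n,\Phi_n)<\infty$. Choose graphings $\Psi_n$ such that $\Psi_n\sim_M\Phi_n$ for $\ul$-almost every $n$ and $\lim_\ul\cost(\Psi_n)=c$. Remark~\ref{rem:null} gives $\lim_\ul\cost(\cg_n)\leq c$.

Replace each $\psi_n^j$ by $\psi_n^j\cap B_{\Phi_n}(M_j)$. This makes $(\Psi_n)_n$ controlled and, for $\ul$-almost every $n$, changes the terms and the balls of $\Psi_n$ only by null sets. By \eqref{eq:balls}, the set
\[
\ph_\ul^i\setminus B_{\Psi_\ul}(M_i)=[\ph_n^i\setminus B_{\Psi_n}(M_i)]_\ul
\]
is null for every $i$. So Remark~\ref{rem:null} applies in $\cg_\ul$ as well, and
\[
\cost(\cg_\ul)\leq\cost(\Psi_\ul)=\sup_J\,\lim_\ul\sum_{j\leq J}\tmu_n(\psi_n^j)\leq c.\qedhere
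\]
\end{proof}

\begin{rema}[Graphings of bounded size]\label{rem:lip}
When every $\Phi_n$ has at most $d$ terms, the combinatorial cost is also defined in \cite{CGS} using \defin{$L$-Lipschitz equivalence} of finite graphings: almost every arrow of either graphing is a product of at most $L$ arrows of the other and their inverses. Our proof covers this definition too. For the upper bound take $k=d$; then $\Psi'_n$ is finite and $R$-Lipschitz equivalent to $\Phi_n$. For the lower bound, let $\Psi$ be $L$-Lipschitz equivalent to $\Phi_n$, and partition the union of its terms along the $\Phi_n$-words of length at most $L$. This does not increase the cost, and gives a graphing $M$-coarsely equivalent to $\Phi_n$ for the constant sequence $M_i=(2d+1)^L$.
\end{rema}

The lemma from which the earlier proofs start now follows by taking a constant sequence.

\begin{coro}[{\cite[Proposition IV.35]{Gab}, \cite[Lemma 3.9]{CGS}}]\label{cor:gab}
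If $(\cg,\Phi)$ is a graphed \pmp groupoid and $\cost(\Phi)<\infty$, then $\cost(\cg)=\inf_M\cost_M(\cg,\Phi)$.
\end{coro}

\begin{proof}
The constant sequence has $\delta=0$, so $\cost(\cg)\leq\inf_M\cost_M(\cg,\Phi)=\cost(\cg_\ul)$. Let $\Psi$ be a generating graphing of $\cg$, subdivided so that each term lies in a ball of $\Phi$. The measure of $\ph_\ul^i\setminus B_{\Psi_\ul}(L)$ is $\tmu(\ph^i\setminus B_\Psi(L))$, which tends to $0$ as $L\to\infty$. By Remark~\ref{rem:null}, $\cost(\cg_\ul)\leq\cost(\Psi_\ul)=\cost(\Psi)$.
\end{proof}

\section{The case of group actions}\label{sec:actions}

The groupoid of a \pmp action $a$ of a countable group $\Gamma$ on $(X,\mu)$ is $\Gamma\times X$, with $s(\gamma,x)=x$ and $t(\gamma,x)=\gamma x$. A finite generating set $S$ of $\Gamma$ provides the generating graphing $(\{\gamma\}\times X)_{\gamma\in S}$, and $\ccost_\ul((a_n)_n)$ refers to these graphings.

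To deduce Theorem~\ref{th:actions} we only have to compare actions on general spaces with actions on standard ones. We call $a$ \defin{essentially free} if, for every $\gamma\neq1$, almost all of $X$ is covered by countably many measurable sets $E$ with $E\cap\gamma E=\emptyset$. For standard actions and for their ultraproducts, this just means that almost every stabilizer is trivial (see Remark~\ref{rem:free}).

\begin{lemm}\label{lem:standard}
Every \pmp action $a$ of $\Gamma$ satisfies $\cost(a)\geq\gcost_*(\Gamma)$. If $a$ is essentially free, then $\cost(a)\leq\gcost^*(\Gamma)$.
\end{lemm}

\begin{proof}
Let $\pi$ be an equivariant measure preserving map from $a$ to an action $b$. A graphing $\Psi$ of $b$ pulls back under $\mathrm{id}\times\pi$ to a graphing $\pi^*\Psi$ of the same cost, and $\ell_{\pi^*\Psi}(\gamma,x)=\ell_\Psi(\gamma,\pi(x))$. Hence $\cost(a)\leq\cost(b)$. Any sequence $(E_j)_j$ of measurable subsets of $X$ defines such a map,
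\[
\pi\colon X\to\{0,1\}^{\Nmath\times\Gamma},\qquad\pi(x):=(\mathbf 1_{\gamma E_j}(x))_{j,\gamma},
\]
where $b$ is the shift with the measure $\pi_*\mu$. This action $b$ is standard, and each $E_j$ is the preimage of a cylinder.

Subdivide a generating graphing $\Theta$ of $a$ so that it has the form $(\{\gamma_j\}\times E_j)_j$, and use these sets $E_j$. Then $\Theta=\pi^*\Psi$ for a graphing $\Psi$ of $b$. The Borel set $\{\ell_\Psi=\infty\}$ has empty preimage, so it is null and $\cost(b)\leq\cost(\Theta)$. The product of $b$ with the Bernoulli shift on $[0,1]^\Gamma$ is standard, essentially free and maps to $b$. Thus $\gcost_*(\Gamma)\leq\cost(b)\leq\cost(\Theta)$.

If $a$ is essentially free, use instead all the sets $E$ which witness this. For $\gamma\neq1$ and almost every $x$, one of them contains $x$ but not $\gamma x$, so $\gamma\pi(x)\neq\pi(x)$. Then $b$ is essentially free and $\cost(a)\leq\cost(b)\leq\gcost^*(\Gamma)$.
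\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:actions}]
The balls of the graphings given by $S$ are the sets $F_k\times X_n$, where the $F_k$ are finite, do not depend on $n$ and exhaust $\Gamma$. So the ultraproduct groupoid is $\Gamma\times X_\ul$, the groupoid of $a_\ul$. As $S$ is finite we have $\delta=0$, and Theorem~\ref{th:main} gives $\cost(a_\ul)=\ccost_\ul((a_n)_n)\geq\lim_\ul\cost(a_n)$. A limit along $\ul$ is at least the lower limit, and the other inequalities are Lemma~\ref{lem:standard} for the $a_n$ and for $a_\ul$.
\end{proof}

\begin{rema}[Freeness and stabilizers]\label{rem:free}
Suppose that the $a_n$ are standard, or more generally \emph{realizable} in the sense of \cite{CGS}: if $\gamma$ preserves, up to null sets, every measurable subset of a measurable set $Y$, then it fixes almost every point of $Y$. If almost every stabilizer of $a_\ul$ is trivial, then $a_\ul$ is essentially free, by the following usual argument (compare \cite[Proposition 2.12]{CGS}).

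Fix $\gamma\neq1$. By exhaustion, choose a measurable $E_n\subset X_n$ with $E_n\cap\gamma E_n=\emptyset$ which is maximal up to null sets. Let $Y_n$ be the complement of $\gamma^{-1}E_n\cup E_n\cup\gamma E_n$. For every measurable $U\subset Y_n$, the set $U\setminus\gamma U$ can be added to $E_n$, so it is null. Hence $\gamma$ fixes almost every point of $Y_n$, and thus of $[Y_n]_\ul$. It follows that $[Y_n]_\ul$ is null, and that $[E_n]_\ul$ and its translates by $\gamma^{\pm1}$ form the required cover.

For non-realizable actions, freeness in Theorem~\ref{th:actions} has to be understood in the measurable sense used here. Indeed, let $\Zmath^2$ act by translation on itself, with the trivial $\sigma$-algebra. The ultrapower has trivial stabilizers and cost $2$, whereas $\gcost^*(\Zmath^2)=1$.
\end{rema}

\end{document}
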